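# Failure of Picard's theorem in the complements of Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A totally disconnected compact set is a Picard set if every meromorphic function on its complement that omits three values is rational. The theorems of Carleson and Matsumoto on this problem concern Cantor sets whose ratios tend to zero. We treat sets whose ratios are bounded below. We construct a function on the complement of the middle-thirds Cantor set that omits three values and has an essential singularity at every point of the set. We also show that no Schottky limit set and no non-lattice self-similar Cantor set on the line is a Picard set, however small its dimension.

## 1. Introduction

Let $E$ be a totally disconnected compact subset of the Riemann sphere, and let $f$ be meromorphic on $\hat{\mathbb C}\setminus E$. A point of $E$ is an *essential singularity* if $f$ has no meromorphic extension to a neighborhood of it. We call $E$ a *Picard set* if every $f$ with an essential singularity omits at most two values (see Lehto [3]). Equivalently, every holomorphic map $\hat{\mathbb C}\setminus E\to\mathbb C\setminus\{0,1\}$ is rational.

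Finite sets are Picard sets by the big Picard theorem. Sets of positive analytic capacity are not, and these include the linear sets of positive length. We consider the problem of deciding the question for a given Cantor set of zero length.

The *symmetric Cantor set* $E(\xi)$ with ratios $0<\xi_n<1/2$ is built in levels. Level zero is $[0,1]$. To pass to level $n$, replace each interval by its two end subintervals of $\xi_n$ times its length. The middle-thirds set has $\xi_n=1/3$.

Carleson [1] found such sets, with $\xi_n\to0$ and positive capacity, for which every meromorphic function on the complement that omits four values is rational. Matsumoto [5], [6] proved that if
$$\xi_{n+1}=o(\xi_n^2),$$
then a function with an essential singularity at every point of $E(\xi)$ omits at most two values. See also Toppila [8].

In the other direction, Matsumoto [4] constructed functions that omit a prescribed compact set of capacity zero and have a singular set of capacity zero. There the singular set is built together with the function. For the middle-thirds set there is a simple local example. If $\wp$ has periods $2\pi i$ and $4\log3$, then $\wp(\log z)$ takes its values at $1,3,9$ only at powers of $3$. So it omits three values in the unit disc minus the Cantor set. However, it has only one essential singularity there, and it takes the three values outside the disc.

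This leaves open whether the middle-thirds set is a Picard set, even if one tests only functions that are singular at all its points, as Matsumoto does. We know of no earlier answer, and we prove the following.

**Theorem 1.1.** *Suppose that $1/3\le\xi_n<1/2$ for all $n$. Then there is a holomorphic function*
$$f:\hat{\mathbb C}\setminus E(\xi)\to\mathbb C\setminus\{0,1\}$$
*with an essential singularity at every point of $E(\xi)$. In particular, the middle-thirds Cantor set is not a Picard set.*

The construction also applies to sets of arbitrarily small positive Hausdorff dimension. Throughout, $\mathbb K$ is $\mathbb R$ or $\mathbb C$.

**Theorem 1.2.** *A Cantor set $E$ is not a Picard set in either of the following cases.*

1. *$E$ is the limit set of a Kleinian group, for example of a Schottky group.*
2. *$E\subset\mathbb K$ is the attractor of finitely many contractions $z\mapsto\mu_kz+c_k$ of $\mathbb K$, and the $\mu_k$ together with $-1$ generate a dense subgroup of $\mathbb K^*$.*

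For $\mathbb K=\mathbb R$, the condition in (2) says that some quotient $\log|\mu_k|/\log|\mu_l|$ is irrational. We do not decide the case of a constant ratio $\xi<1/3$.

## 2. Dense differences and a sufficient condition for a set not to be a Picard set

Let $B(x,r)$ denote the closed disc in $\mathbb C$.

**Definition 2.1.** Let $E\subset\mathbb K$ be compact, with more than one point.

We say that $E$ has *dense differences* if for every $\varepsilon\in(0,1)$ there is $\eta(\varepsilon)\in(0,1)$ with the following property. If $x\in E$, $0<r\le\operatorname{diam}E$, $s\in\mathbb K$ and $0<|s|\le\eta(\varepsilon)r$, then there are $p,q\in E\cap B(x,r)$ with
$$|p-q-s|\le\varepsilon|s|.$$

We say that $E$ has *dense ratios* if, for every disc centered on $E$, the numbers $(w-a)/(w-b)$, with $a,b,w$ distinct points of $E$ in that disc, are dense in $\mathbb K$.

Take $\varepsilon=1/2$ and $s=\eta(1/2)r$, and put $\beta=\eta(1/2)/4$. We see that a set with dense differences is uniformly perfect: for $x\in E$ and $0<r\le\operatorname{diam}E$, there is $y\in E$ with
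$$\beta r\le|y-x|\le r.\tag{1}$$

**Theorem 2.2.** *Let $E\subset\mathbb K$ be a Cantor set with dense differences. Then there is a holomorphic function $f:\hat{\mathbb C}\setminus E\to\mathbb C\setminus\{0,1\}$ with an essential singularity. If $E$ also has dense ratios, then $f$ can be chosen with an essential singularity at every point of $E$.*

The function is an infinite product of factors $(z-a)/(z-b)$ with $a,b\in E$. Each factor creates one new solution of $f=1$. We steer that solution toward a point $w\in E$ by placing infinitely many smaller factors near $b$. These create solutions of their own, so the corrections are arranged in a tree.

## 3. Proof of Theorems 1.1 and 1.2

Theorem 1.1 follows from Theorem 2.2 and Proposition B.1. Theorem 1.2(2) follows from Theorem 2.2 and Proposition B.2. Theorem 1.2(1) follows from Theorem 2.2 and Proposition B.3, because being a Picard set is Möbius invariant and passes to compact subsets. It remains to prove Theorem 2.2.

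We write $x\lesssim y$ or $x=O(y)$ if $|x|\le Cy$ for an absolute constant $C$. Scale $E$ to have diameter $1$, and put $\sigma=\min\{\beta/10,1/200\}$. Choose $\lambda>0$, and then $\kappa>0$, so that
$$\frac{\lambda}{\sigma^3}\qquad\text{and}\qquad\frac{\kappa}{\sigma\lambda^2\eta(\lambda^2)}$$
are smaller than a sufficiently small absolute constant. Define
$$\varepsilon=\kappa\lambda^2,\qquad T=\frac1{\varepsilon\eta(\varepsilon)},\qquad \omega_k=\frac{\kappa\lambda^k}{k^2}\ \ (k\ge1),\qquad\omega_0=\omega_1.$$
For $k\ge1$ we have $\lambda\omega_k/4\le\omega_{k+1}\le\lambda\omega_k$. Also $\sum_{j\ge1}\omega_j\sigma^{-j-1}\lesssim\kappa$.

**Cells.** A *cell* $i$ has three distinct points $a_i,b_i,w_i\in E$. Put
$$\varphi_i(z)=\frac{z-a_i}{z-b_i},\qquad\delta_i=|a_i-b_i|,\qquad\ell_i=|w_i-b_i|,\qquad\rho_i=\frac{|w_i-a_i|\,\ell_i}{\delta_i}.$$
Thus $|\varphi_i'/\varphi_i|=1/\rho_i$ at $w_i$. A cell also has a *clock* $t_i\in\mathbb Z$, an integer $j_i\ge1$, and a disc $D_i$ of radius $r_i\le1$. The three points lie in the concentric disc of radius $r_i/2$, and we require
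$$100\,\sigma^{j_i}\le\min\Big\{\frac{\delta_i}{\ell_i},\ \frac{\delta_i}{T|w_i-a_i|}\Big\},\qquad \ell_i+\delta_i+\rho_i\le\frac{r_i}{100}.\tag{2}$$

For each $j\ge j_i$, use (1) to choose $x_{ij}\in E$ with $\beta\sigma^j\ell_i\le|x_{ij}-b_i|\le\sigma^j\ell_i$. Let $r_{ij}=\sigma^{j+1}\ell_i$ and $D_{ij}=B(x_{ij},r_{ij})$. Then $D_{ij}\subset D_i$, and
$$9r_{ij}\le|z-b_i|\le1.1\,\sigma^j\ell_i\ \text{ on }D_{ij},\qquad\operatorname{dist}(D_{ij},D_{ij'})\ge7\max\{r_{ij},r_{ij'}\}\ \text{ for }j\ne j'.\tag{3}$$

For each $j\ge j_i$, a cell $ij$, called a *child* of $i$, will be created at time $t_i+j+1$. This time is its clock, its disc is $D_{ij}$, and $j_{ij}=1$. It will satisfy
$$\delta_{ij},\ \ell_{ij}\le2\omega_j\ell_i,\qquad 0.9\le\delta_{ij}/\ell_{ij}\le1.1.\tag{4}$$
Each child $m$ also gets two *test points* $z_m,z_m'\notin E$, within $\ell_m/10$ of $a_m$ and $w_m$ respectively. We take them so close to these points that
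$$|\varphi_m(z_m)/\varphi_m(w_m)|\le0.1,\qquad|\varphi_m(z'_m)/\varphi_m(w_m)|\ge0.9.$$

A cell $i$ that is not a child is a *root*, and it is created at time $t_i+j_i$. The *family* of a cell consists of the cell and its descendants. A *tree* is the family of a root.

For the first root, take three points of $E$ in a disc of radius $1/1000$, labeled so that $|w-a|\le|a-b|$. Let its disc be $B(b,1)$. Choose $j_i$ so that (2) holds, and put $t_i=-j_i$ and $A=1/\varphi_i(w_i)$. For $n\ge0$ let
$$f_n=A\prod_{i\text{ created by time }n}\varphi_i .$$
Logarithms of numbers near $1$ are principal. We will maintain, for every existing cell,
$$|\log f_n(w_i)|\le\omega_{n-t_i},\quad\text{and}\quad|\log f_n(w_i)|\le\omega_1/2\ \text{ if }n=t_i.\tag{5}$$
This holds at time $0$.

**Further roots.** The first assertion of Theorem 2.2 needs only one tree. The second needs infinitely many, which we keep nearly independent as follows.

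Put $V_i(n)=B(w_i,4\omega_{n-t_i}\rho_i)$. The *active set* of a tree at time $n$ is the union, over its existing cells $i$, of:

- the disc $V_i(n)$;
- the point $a_i$ and the test points of $i$;
- the disc $B(b_i,2\sigma^j\ell_i)$, where $j$ is the index of the next child of $i$.

This compact set decreases with $n$ and contains the discs of all future cells of the tree.

Number the trees $\nu=0,1,\dots$ in order of creation. The root of tree $\nu$ has clock $t^\nu$ and disc $D^\nu$ of radius $r^\nu$. The clocks increase with $\nu$. A root is created after all the children created at the same time. Let $Z$ be the union of the active sets of the earlier trees at that moment. For $\nu\ge1$ we require $\ell+\delta\le2^{-\nu}$ for the root, and also:

- **(P1)** $D^\nu\cap Z=\emptyset$. On $D^\nu$, the present and future cells of the earlier trees satisfy $\sum|\varphi_m'/\varphi_m|\le1/r^\nu$.
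- **(P2)** On $D^\nu$, the cells of the earlier trees created at any one later time $n$ satisfy $\sum|\log\varphi_m|\le\omega_{n-t^\nu}/20$.
- **(P3)** On $Z$, the cells of tree $\nu$ satisfy $\sum(|\log\varphi_m|+|\varphi_m'/\varphi_m|)\le2^{-\nu}/100$. Those created at any one time $n$ satisfy $\sum|\log\varphi_m|\le2^{-\nu}\omega_{n-t^0}/20$.

We show at the end how to arrange these conditions. The estimates that follow from (2)–(5) and (P1)–(P3) are collected in Appendix A.

**Creating the children.** Assume that (5) holds at time $n-1$, and let $G=f_{n-1}$. Let $i$ be a cell with $j=n-t_i-1\ge j_i$. Write $x=x_{ij}$, $r=r_{ij}$ and $e=\log G(w_i)$. Then $e\in\mathbb K$ and $|e|\le\omega_j$.

Choose $s\in\mathbb K\setminus\{0\}$ with
$$|s+e(w_i-x)|\le\lambda^2\omega_j\ell_i.$$
Then $|s|\le1.1\,\omega_j\ell_i\le\eta(\lambda^2)\lambda^2r$ by the choice of $\kappa$. Dense differences give $b,a'\in E\cap B(x,\lambda^2r)$ with
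$$|b-a'-s|\le\lambda^2|s|.$$

By Lemma A.3(1), $|G(a')|\ge T$. So the number $s'=(a'-b)/G(a')\in\mathbb K$ satisfies $|s'|\le\eta(\varepsilon)\varepsilon|b-a'|$. Dense differences now give $w,a\in E\cap B(a',\varepsilon|b-a'|)$ with
$$|w-a-s'|\le\varepsilon|s'|.$$

Let $a,b,w$ be the points of the child $m=ij$. Both $b-a$ and $b-w$ equal $s(1+O(\lambda^2))$, which gives (4). Moreover $|w-a|\le2\delta_m/T$, so $\rho_m\le\delta_m$, and (2) holds with $j_m=1$.

We have $\varphi_m(w)=G(a')^{-1}(1+O(\varepsilon))$. The derivative bound in Lemma A.3(1) gives $G(w)=G(a')(1+O(\varepsilon))$. Hence
$$\log(G\varphi_m)(w_m)=O(\varepsilon)=O(\lambda\omega_1).\tag{6}$$
At the parent we have $w_i-b=(w_i-x)(1+O(\lambda^2))$. Therefore
$$\log\varphi_m(w_i)=\log\Big(1+\frac{b-a}{w_i-b}\Big)=-e+O(\lambda^2\omega_j),$$
and so
$$\log(G\varphi_m)(w_i)=O(\lambda\omega_{j+1}).\tag{7}$$

Do this for all such $i$, using the same $G$. Now consider any cell $i$ other than a root created at time $n$, and let $k=n-t_i$. By Lemma A.4, the cells created at time $n$, apart from $i$ and its child, change $\log f(w_i)$ by at most $\omega_k/4$.

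- If $k=0$, then (6) gives $|\log f_n(w_i)|\le\omega_1/2$.
- If $k=1$, then $|\log f_n(w_i)|\le\omega_1/2+\omega_1/4$.
- If $k\ge2$, then (7) gives $|\log f_n(w_i)|\le\omega_k$.

A new root will be chosen to satisfy (5). Thus (5) holds at time $n$, and the construction continues indefinitely.

**The limit.** Lemma A.1 gives $\sum\delta_i<\infty$. Hence $f_n$ converges locally uniformly on $\hat{\mathbb C}\setminus E$ to a holomorphic function $f$ without zeros.

The test points of the children of a cell $i$ converge to $b_i$. By Lemma A.3(3), they satisfy $|f(z_m)|\le1/5$ and $|f(z_m')|\ge1/2$. So $f$ has no limit at $b_i$, finite or infinite. Every $b_i$ is therefore an essential singularity, and $f$ is not constant.

If $N$ cells exist at time $n$, then $f_n$ has degree at most $N$. By Lemma A.3(2), it takes the value $1$ in each of the $N$ disjoint discs $V_i(n)$. Hence it takes this value nowhere else.

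These discs are centered on $E$. Their largest radius tends to zero as $n\to\infty$, because each one shrinks to a point and only finitely many $\rho_i$ exceed a given positive number. Since $\hat{\mathbb C}\setminus E$ is connected, Hurwitz's theorem shows that $f$ omits $1$. This proves the first assertion of Theorem 2.2.

**Making the poles dense.** Assume now that $E$ has dense ratios. Take a countable family of open discs centered on $E$ that gives a base for the topology of $E$. We treat these discs one at a time.

Suppose that finitely many trees have been started, and let $B$ be the next disc. Consider the continuation of the construction with no further roots, and let $F$ be its limit. If some $b_i$ of this continuation lies in $B$, follow the continuation until that cell has been created, and go on to the next disc.

Otherwise, only finitely many cells contribute to the active sets inside the concentric disc $B'$ of half the radius. The product for $F$ converges on $B'$ away from finitely many points, and $F$ is not constant. Since $E$ is perfect, there is $x\in E$ in the interior of $B'$ such that $F(x)\in\mathbb K\setminus\{0,1\}$ and $x$ lies outside the active sets at some time $n_0$. We make four choices in order.

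1. Take a disc $D^\nu\subset B$ centered at $x$ and disjoint from the active sets at time $n_0$. All later cells of the earlier trees lie in these sets, and Lemma A.1 bounds the sum of their $\delta_m$. So (P1) holds if $r^\nu$ is small, however those trees are continued.

2. Take a small compact neighborhood $W$ of $1/F(x)$ that avoids $0$ and $1$. If a cell has $\varphi(w)=v$, then $\delta/\ell=|1-v|$ and $\delta/|w-a|=|1-v|/|v|$. So we can fix $j_*$ for which the first inequality in (2) holds whenever $v\in W$.

3. Take $t^\nu$ large. By Lemma A.1, the cells of the earlier trees created at a time $n>t^\nu$ have
$$\sum\delta_m\lesssim\sum_{\nu'<\nu}\lambda^{t^\nu-t^{\nu'}-1}\,\omega_{n-t^\nu}.$$
So (P2) holds for large $t^\nu$. We also ensure that $n_*=t^\nu+j_*$ is later than $n_0$ and than all times already used, and that $1/f_{n_*}(x)$ is interior to $W$.

4. By dense ratios, choose $a,b,w\in E$ very close to $x$, with $\varphi(w)\in W$ and $|\log(f_{n_*}\varphi)(w)|\le\omega_{j_*}$. Create this root at time $n_*$. If the three points are close enough to $x$, then the rest of (2) holds and $\ell+\delta\le2^{-\nu}$. So does (P3), by Lemma A.1, because $\omega_{n-t^\nu-1}/\omega_{n-t^0}$ is bounded in $n$.

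After all discs have been treated, the points $b_i$ are dense in $E$. The set of essential singularities is closed, so it is all of $E$. This completes the proof of Theorem 2.2, and with it Theorems 1.1 and 1.2. $\square$

## Appendix A

The lemmas below concern the cells created up to any stage of the construction. We use
$$\Big|\frac{\varphi_m'}{\varphi_m}(z)\Big|=\frac{\delta_m}{|z-a_m||z-b_m|},\qquad|\log\varphi_m(z)|\le\frac{2\delta_m}{|z-b_m|}\ \text{ when }|z-b_m|\ge2\delta_m.$$

**Lemma A.1.** *For $k\ge2$, let $S_u(k)$ be the sum of $\delta_m$ over the descendants of $u$ created at time $t_u+k$. Let $S_u^*(k)$ be the same sum with the child of $u$ left out. Then*
$$S_u(k)\le4\omega_{k-1}\ell_u,\qquad S_u^*(k)\lesssim\kappa\lambda^{-2}\omega_k\ell_u.$$
*In particular, the family of $uj$ has $\sum\delta_m\lesssim\omega_j\ell_u$.*

*Proof.* We use induction on $k$. For $k\le3$ we have $S_u^*(k)=0$. For $k\ge4$, use (4) and $\sum_{0<j<N}j^{-2}(N-j)^{-2}\lesssim N^{-2}$ to obtain
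$$S_u^*(k)=\sum_{j\le k-3}S_{uj}(k-j-1)\le8\ell_u\sum_{j=1}^{k-3}\omega_j\omega_{k-2-j}\lesssim\kappa\lambda^{-2}\omega_k\ell_u.$$
By the choice of $\kappa$, this is at most $2\omega_{k-1}\ell_u$. The child contributes at most $2\omega_{k-1}\ell_u$ more. $\square$

Call a cell *outer* for $i$ if it belongs to an earlier tree, or belongs to the tree of $i$ but not to the family of $i$. This also makes sense when $i$ is a child that has not yet been created.

**Lemma A.2.** *On $D_i$, the cells that are outer for $i$ satisfy $\sum|\varphi_m'/\varphi_m|\le1/r_i$.*

*Proof.* For a root this is (P1), or the sum is empty. Assume the bound for $i$, and let $z\in D_{ij}$. The outer cells for $ij$ fall into three groups.

The outer cells for $i$ contribute at most $1/r_i\le1/(100r_{ij})$.

By (2) and (3), $|z-a_i|\ge0.98\,\delta_i$ and $|z-b_i|\ge9r_{ij}$. So $i$ itself contributes at most $1/(8r_{ij})$.

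By (3) and Lemma A.1, the families of the other children of $i$ contribute
$$\lesssim\sum_{j'}\frac{\omega_{j'}\ell_i}{r_{ij'}\,r_{ij}}\lesssim\frac{\kappa}{r_{ij}}.$$
The total is at most $1/r_{ij}$. $\square$

**Lemma A.3.** *Suppose that (5) holds at time $n$, and let $i$ be an existing cell.*

1. *If the child $ij$ has not yet been created, then $|f_n|\ge T$ and $|f_n'/f_n|\le2/r_{ij}$ on $D_{ij}$.*
2. *The function $f_n$ takes the value $1$ in $V_i(n)$, and the discs $V_i(n)$ are pairwise disjoint.*
3. *If $i$ is a child, then $|f_n(z_i)|\le1/5$ and $|f_n(z_i')|\ge1/2$.*

*Proof.* Let $z$ be a test point of $i$, or a point of a disc $D_{ij}$ as in (1). We claim that
$$f_n(z)=f_n(w_i)\,\frac{\varphi_i(z)}{\varphi_i(w_i)}\,e^{\theta},\qquad|\theta|\le0.1.\tag{8}$$
Indeed, $|z-w_i|\le r_i/50$, so the outer cells contribute at most $1/50$ to $\theta$ by Lemma A.2. Both $z$ and $w_i$ are at distance at least $r_{ij'}$ from the disc of each existing child $ij'$. So the descendants of $i$ contribute $\lesssim\sum\omega_{j'}\sigma^{-j'-1}\lesssim\kappa$. Both points lie in the active set, so the later trees contribute at most $2/100$ by (P3).

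Statement (3) follows from (8). On $D_{ij}$, (2) and (3) give
$$\Big|\frac{\varphi_i(z)}{\varphi_i(w_i)}\Big|=\frac{|z-a_i|\,\ell_i}{|z-b_i||w_i-a_i|}\ge\frac{\delta_i}{2\sigma^j|w_i-a_i|}\ge50\,T.$$
Together with (8), this gives $|f_n|\ge T$. The derivative bound in (1) follows from Lemma A.2, applied to $ij$, and from (P3).

For (2), write $\omega=\omega_{n-t_i}$, so that $\omega\le\kappa\sigma^{j_i}$. By (2),
$$\sigma^{j_i}\rho_i\le\min\{|w_i-a_i|,\ell_i\}/100.$$
Hence on $V_i(n)$ we have $\varphi_i'/\varphi_i=c(1+O(\kappa))$ for a constant $c$ with $|c|=1/\rho_i$.

On this disc, the outer cells and the later trees each add at most $1/(100\rho_i)$ to $f_n'/f_n$. The descendants of $i$ are at distance at least $\ell_i/2$, so they add
$$\lesssim\sum_{j\ge j_i}\omega_j/\ell_i\lesssim\kappa\sigma^{j_i}/\ell_i\le\kappa/\rho_i.$$
Thus $h=\log f_n$ satisfies $|h'-c|\le|c|/2$ on $V_i(n)$, and $|h(w_i)|\le\omega$. On the boundary circle,
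$$|h(z)-c(z-w_i)|\le3\omega<4\omega=|c(z-w_i)|.$$
By Rouché's theorem, $h$ has a zero in $V_i(n)$.

Finally, $V_i(n)$ lies in $D_i$ and misses every $D_{ij}$. Disjointness follows from (3) within a tree, and from (P1) for different trees. $\square$

**Lemma A.4.** *Let $i$ be a child created by time $n$, or a root created before time $n$, and let $k=n-t_i$. The cells created at time $n$, other than $i$ and its child, satisfy*
$$\sum|\log\varphi_m(w_i)|\le\omega_k/4.$$

*Proof.* By (P2) and (P3), the other trees contribute at most $\omega_k/10$. By Lemma A.1, the descendants of $i$ contribute $\lesssim S_i^*(k)/\ell_i\lesssim\kappa\lambda^{-2}\omega_k$.

Every remaining cell $m$ has a last common ancestor $u$ with $i$, and $u\ne i,m$. Suppose that $i$ is in the family of $uj$, and put $\tau=t_i-t_u\ge j+1$. By (3),
$$|w_i-b_m|\ge r_{uj}\ge\sigma^\tau\ell_u.$$
So the cells with this $u$ contribute $\lesssim\omega_{\tau+k-1}\sigma^{-\tau}$, by Lemma A.1. Different ancestors have different values of $\tau\ge2$.

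If $k\ge1$, then summing over $\tau$ gives
$$\lesssim\omega_k\sum_{\tau\ge2}\lambda^{\tau-1}\sigma^{-\tau}\lesssim\lambda\sigma^{-2}\omega_k.$$
If $k=0$, then $\tau=2$ contributes nothing, because in that case $i$ is the only descendant of $u$ created at time $n$. The sum is then
$$\lesssim\omega_1\sum_{\tau\ge3}\lambda^{\tau-2}\sigma^{-\tau}\lesssim\lambda\sigma^{-3}\omega_1.$$
The lemma follows from the choice of $\lambda$ and $\kappa$. $\square$

## Appendix B

We verify the hypotheses of Theorem 2.2. The first proof uses Newhouse's gap lemma [7], and the three-point patterns in it are known for sets of thickness at least one (see Yavicoli [9]). We include both arguments.

**Proposition B.1.** *If $1/3\le\xi_n<1/2$ for all $n$, then $E(\xi)$ has dense differences and dense ratios in $\mathbb R$.*

*Proof.* A *piece* is the part of $E(\xi)$ in one interval of the construction. Each gap lies between two intervals of the construction that are at least as long as the gap.

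Let $K,K'$ be affine images of pieces, with convex hulls $[p,q]$ and $[p',q']$, where $p\le p'\le q\le q'$. We claim that $K\cap K'\ne\emptyset$. Suppose not. Then $p'$ lies in a gap $J$ of $K$, and the right endpoint of $J$ lies in a gap $J'$ of $K'$. These gaps are *linked*: each contains exactly one endpoint of the other.

Given linked gaps, say with $|J|\ge|J'|$, the endpoint of $J'$ outside $J$ lies in the construction interval adjacent to $J$. It therefore lies in a gap of $K$ of higher level, and this gap is linked with $J'$. Repeating the step gives arbitrarily short gaps of one set that contain points of the other. So $\operatorname{dist}(K,K')=0$, a contradiction.

Each $x\in E(\xi)$ lies in a piece $K$ of diameter between $r/3$ and $r$. If $|s|\le r/3$, then $K$ meets $K+s$ by the claim. This gives dense differences, with $\eta=1/3$.

For ratios, it suffices to find in every piece, for every $s\in(0,1)$, points $x<y<z$ with $y-x=s(z-x)$. Rescale the piece to have hull $[0,1]$. Let $L$ and $R$ be its two halves, with hulls $[0,\xi]$ and $[1-\xi,1]$. By symmetry, we may assume that $s\le\xi$ or $1/2\le s\le1-\xi$.

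The set $s+(1-s)L$ has hull $[s,s+(1-s)\xi]$. By the claim, it meets $L$ in the first case. It meets $R$ in the second case, since $(1+\xi)/2\ge1-\xi$. Take $y$ in the intersection, the corresponding $x\in L$, and $z=1$. $\square$

Let $U$ be a bounded simply connected domain. Consider finitely many injective holomorphic maps $U\to U$ with relatively compact images. Their *multipliers* are the derivatives of their finite compositions at the fixed points of those compositions.

**Proposition B.2.** *Suppose that the attractor $E$ of such a system lies in $\mathbb K$ and has more than one point. If the multipliers and $-1$ generate a dense subgroup of $\mathbb K^*$, then $E$ has dense differences.*

*Proof.* The set $E$ is perfect and invariant, so derivatives of compositions at points of $E$ lie in $\mathbb K$. Fix $\epsilon>0$. In this proof, implied constants may depend on the system.

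Take a composition $\chi_1$ with multiplier $\mu_1$. The group $\mathbb K^*/\mu_1^{\mathbb Z}$ is compact. So there are compositions $\chi_2,\dots,\chi_k$, with multipliers $\mu_2,\dots,\mu_k$, such that the numbers $\pm\prod\mu_l^{n_l}$ with $n_l\in\mathbb Z$ approximate every element of $\mathbb K^*$ with relative error at most $\epsilon$. For any $M$, the numbers with all $n_l\ge M$ approximate every sufficiently small element in the same way. To see this, multiply a finite approximating set for $\{|\mu_1|\le|s|\le1\}$ by a high power of $\prod\mu_l$, and then by positive powers of $\mu_1$.

By Koenigs' linearization theorem,
$$\frac{\chi_l^n(z)-\chi_l^n(z')}{\mu_l^n(z-z')}$$
converges uniformly on $E\times E$ to a continuous function without zeros. Fix distinct $p,q\in E$. It follows that their images under $\chi_1^{n_1}\circ\dots\circ\chi_k^{n_k}$ differ by
$$c\prod\mu_l^{n_l}\,(1+o(1))\qquad\text{as }\min n_l\to\infty,$$
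for a constant $c\in\mathbb K^*$. Both images tend to the fixed point $p_1$ of $\chi_1$. Thus the differences of points of $E\cap B(p_1,\epsilon)$ approximate all sufficiently small elements of $\mathbb K^*$ with relative error $O(\epsilon)$.

Now let $x\in E$ and $r\le\operatorname{diam}E$. By Koebe's distortion theorem, there is a composition $\psi$ with $x\in\psi(E)\subset B(x,r)$ and $|\psi'(p_1)|$ comparable to $r$. The same theorem gives
$$\psi(z)-\psi(z')=\psi'(p_1)(z-z')(1+O(\epsilon))\qquad\text{on }B(p_1,\epsilon).$$
Applying $\psi$ to the differences above proves the proposition. $\square$

The last proof is a version of the standard argument that the length spectrum of a non-elementary group is non-arithmetic (compare Dal'Bo [2]).

**Proposition B.3.** *After a Möbius change of coordinate, the limit set of any non-elementary Kleinian group contains a Cantor set with dense differences in $\mathbb R$ or in $\mathbb C$.*

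*Proof.* Choose loxodromic elements $g,h$ with no common fixed point. If the group has a loxodromic element with non-real multiplier, choose $g$ to be one. Replace $g$ and $h$ by high powers, keeping the multiplier of $g$ non-real in that case.

We may then assume that $g(z)=\mu z$ with $|\mu|<1$, and that $g$ and $h$ map a bounded simply connected domain $U$ onto relatively compact subsets of $U$ with disjoint closures. Their attractor $E$ is a Cantor subset of the limit set. Since $h$ fixes neither $0$ nor $\infty$, a further scaling gives
$$h(z)=1+\frac{\alpha z}{1+\gamma z},\qquad\alpha\gamma\ne0.$$

Let $\Sigma$ be the closed subgroup of $\mathbb C^*$ generated by the multipliers and $-1$. The fixed point of $g^n\circ h$ in $U$ is $\zeta_n=\mu^n(1+o(1))$, and its multiplier is $\mu^n\alpha(1+\gamma\zeta_n)^{-2}$. Since $\mu\in\Sigma$, letting $n\to\infty$ shows that $\alpha\in\Sigma$. Therefore
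$$(1+\gamma\zeta_n)^2=1+2\gamma\mu^n(1+o(1))\in\Sigma.$$

If $\mu$ is not real, then these elements approach $1$ along two directions that are independent over $\mathbb R$. So $\Sigma=\mathbb C^*$.

Otherwise all multipliers are real. Then $\mu$, $\alpha$ and $\gamma$ are real, so $E\subset\mathbb R$. The group $\Sigma$ is not discrete and contains $-1$, so $\Sigma=\mathbb R^*$.

In both cases Proposition B.2 applies. $\square$
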